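\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{The diameter of generalized pancake graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pancake problem asks how many prefix reversals are needed to sort a permutation of length $n$. In the version with $m$-sided pancakes, each entry has a color in $\ZZ_m$, and a reversal adds $1$ to the colors in the prefix. The cases $m=1$ and $m=2$ are the ordinary and the burnt pancake problems, and in general the obvious algorithm uses up to $(m+1)n$ reversals. We solve the problem asymptotically for every even $m\ge4$: the answer is $2n+o(n)$, whether or not inverse reversals are allowed. For odd $m\ge5$ we show that the answer lies between $(3n-1)/2$ and $7n/4+o(n)$.
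\end{abstract}

\maketitle

\section{Introduction}

Sorting by prefix reversals has been studied since 1975, when it was posed as a question about flipping a stack of pancakes~\cite{Dw}. The number of flips needed in the worst case is the diameter of a Cayley graph of $S_n$. Gates and Papadimitriou~\cite{GP} and Gy\H{o}ri and Tur\'an~\cite{GT} bounded it by $(5n+5)/3$. The coefficient was lowered to $18/11$ in~\cite{Ch}, and recently to $4/3$ by Qin, Sun and Wang~\cite{QSW}, who also survey the lower bounds. For burnt pancakes, which must end with the correct side up, Cohen and Blum~\cite{CB} placed the diameter between $3n/2$ and $2n-2$ for $n\ge10$.

Justan, Muga and Sudborough~\cite{JMS} extended both problems to pancakes with $m$ sides. The resulting Cayley graphs of $\ZZ_m\wr S_n$ are called generalized pancake graphs. Their Hamilton cycles are studied in~\cite{CSTW}, and their cycle lengths, in both the directed and the undirected versions, in~\cite{BB}. Much less is known about their diameter. One can bring the largest unsorted pancake to the top, flip it alone until it has a suitable color, and send it to its place, which takes at most $(m+1)n$ flips in all. We know of no earlier upper bound in which the coefficient of $n$ is independent of $m$.

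In this paper we show that $2n+o(n)$ flips suffice for every fixed $m$, and that $2n$ flips can be necessary when $m\ge4$ is even. This determines the diameter asymptotically for all such $m$. For odd $m$ we prove that the coefficient is at most $7/4$, but we do not determine it. We make no improvement for $m=1$ or $m=2$.

The difficulty is that a flip which brings two consecutive pancakes together is of no use unless their colors agree. In the worst case, half of our $2n$ flips are needed just to take the stack apart, so almost none are left for adjusting colors. We instead arrange the stack so that some pancake of the required color is always available, in a pattern that is restored by the flips that use it.

Our upper bounds follow the outline of~\cite{QSW}. There, an intermediate stack is chosen in advance, the flips are organized into rows, and a counting argument finds batches of rows that share their preparatory flips. We keep the terms \emph{piece}, \emph{cut} and \emph{row} from that paper. Its results concern pancakes with two orientations and do not control colors, so we prove what we need directly. Proposition~\ref{schedule} is a colored counterpart of \cite[Proposition~9]{QSW} for rows whose cuts lie in different pieces. Our lower bounds count flips that create no correct adjacency, as in~\cite{GP}, and the alternating cycles that we use are those of the breakpoint graph~\cite{BP,LC}.

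Section~\ref{Flips} contains the definitions and the main theorems. The lower bounds are proved in Section~\ref{Wasted}. Sections~\ref{Rows} and~\ref{Schedules} show how to create prescribed adjacencies for about one flip each, and Section~\ref{Graded} deduces the upper bounds. Section~\ref{Future} discusses what remains open.

\section{Flips on Colored Permutations}\label{Flips}

A \emph{stack} with $m$ colors is a word $a_1^{c_1}a_2^{c_2}\cdots a_n^{c_n}$, where $a_1\cdots a_n\in S_n$ and $c_i\in\ZZ_m$. We call the $a_i$ \emph{pancakes}, and we think of $a_1$ as the top. The \emph{flip} of depth $k$, for $1\le k\le n$, produces the stack
\[
a_k^{c_k+1}\cdots a_1^{c_1+1}\,a_{k+1}^{c_{k+1}}\cdots a_n^{c_n}.
\]
Let $d(V,W)$ be the least number of flips that turn $V$ into $W$, and let $\vec D_m(n)$ be its maximum over all pairs of stacks. Let $D_m(n)$ be the corresponding maximum when inverses of flips are also allowed. These are the diameters of the directed and undirected generalized pancake graphs, and $D_m(n)\le\vec D_m(n)$. Throughout, $m$ is fixed, $n\to\infty$, and logarithms are natural.

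\begin{thm}\label{even}
For every even $m\ge4$,
\[
2n\le D_m(n)\le \vec D_m(n)\le 2n+o(n).
\]
\end{thm}

\begin{thm}\label{odd}
For every odd $m\ge3$, we have $\vec D_m(n)\le 7n/4+o(n)$. If $m\ge5$, then also $D_m(n)\ge(3n-1)/2$.
\end{thm}

To prove these theorems, we need to describe what a flip leaves unchanged. Suppose that the number of colors is an even number $q$. Later we will take $q=m$ or $q=2m$.

Give each pancake $a$ two \emph{ends} $a^+$ and $a^-$. If $a$ has color $c$, their \emph{values} are $v(a^+)=c$ and $v(a^-)=c+1$. The end with even value faces up, and the other faces down. A flip adds $1$ to the values in the prefix, so it turns each pancake there over. In a pair of neighboring pancakes, the lower end of the upper one \emph{touches} the upper end of the lower one.

\begin{definition}
A \emph{link} $yx$ consists of ends $x,y$ of two different pancakes, together with a prescribed odd value of $v(x)-v(y)\in\ZZ_q$. A stack \emph{contains} the link if $x$ and $y$ touch and their values have this difference. A \emph{forest} is a set $F$ of links, no two sharing an end, that forms no cycle on the pancakes. Its components are called \emph{pieces}, and their number is denoted by $p(F)$. An end that lies in no link of $F$ is \emph{free}.
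\end{definition}

A flip of depth $k<n$ destroys the link below the $k$th pancake, creates a link between the former top end and the upper end of the $(k+1)$st pancake, and preserves all other links.

\begin{example}
For $q=4$, the flip of depth $3$ maps $3^1\,1^0\,4^2\,2^3$ to $4^3\,1^1\,3^2\,2^3$. In both stacks, $3^+$ touches $1^+$ and $v(3^+)-v(1^+)=1$.
\end{example}

Each piece is a path with two free ends. The color of one of its pancakes determines all the other colors and the direction of the path. Thus the stacks containing $F$ are obtained by putting the pieces in any order and flipping each piece, as a whole, any number of times.

A \emph{block} is a set of consecutive pancakes in a stack. To \emph{rearrange} a division into blocks is to reorder the blocks and flip each one any number of times.

\begin{lem}\label{blocks}
Any rearrangement of $p$ blocks can be carried out with at most $(q+1)p$ flips. In particular, if $V$ and $W$ both contain $F$, then $d(V,W)\le(q+1)p(F)$.
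\end{lem}

\begin{proof}
Bring the block destined for the bottom to the top with one flip, flip it alone at most $q-1$ times, and send it to the bottom with one more flip. Repeat with the blocks above it.
\end{proof}

\section{Wasted Flips}\label{Wasted}

In this section, a \emph{move} is a flip or the inverse of a flip. We put below the stack an extra pancake $n+1$ of color $0$, which never moves. Let $V$ be the stack in the order $12\cdots n$ in which $i$ has color $2$ if $n-i$ is even, and color $0$ otherwise. We bound the number of moves from $V$ to the sorted stack $1^02^0\cdots n^0$.

\begin{prop}\label{lowereven}
If $m\ge4$ is even, then $D_m(n)\ge2n$.
\end{prop}

\begin{proof}
In both stacks, $i^-$ touches $(i+1)^+$ for $1\le i\le n$, but none of the $n$ differences of values agree. Each move creates one link, so at least $n$ moves create links of the sorted stack.

Now consider the move that first destroys a given link $yx$ of $V$, with $y$ above $x$. It links $x$ to the former top end, which is not $y$. In the sorted stack $x$ touches $y$, so the new link does not belong to that stack. This gives $n$ further moves.
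\end{proof}

For odd $m$, the color of a pancake does not record which way it faces, and we obtain less.

\begin{prop}\label{lowerodd}
If $m\ge4$, then $D_m(n)\ge(3n-1)/2$.
\end{prop}

\begin{proof}
Say that a move of depth $k$ \emph{cuts} the pair of pancakes in positions $k$ and $k+1$. From a sequence of moves that sorts $V$, delete all moves of depth $1$. Then repeatedly delete two consecutive moves of equal depth, calling them a \emph{couple}. The surviving moves see the same orders of pancakes as before.

Suppose that exactly $z$ of the $n$ pairs $\{i,i+1\}$ are cut by no surviving move, and consider one of them. If it is only cut by moves of depth $1$, there are at least two such moves, since its color difference must change from $\pm2$ to $0$. Otherwise, the first move of depth at least $2$ that cuts it belongs to a couple. It is the first move of that couple, because the second move cuts two pancakes that were not neighbors just before the first. Hence at least $2z$ moves were deleted.

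Now consider only the surviving moves. Call one \emph{useful} if it brings two consecutive integers together, and \emph{wasted} otherwise. At least $n-z$ are useful. At least $n-z-1$ pancakes $a\in\{2,\dots,n\}$ lie in a pair $\{i,i+1\}$ that is cut. For each such $a$, take the first move that cuts it from $a-1$ or $a+1$. Let $k$ be its depth, let $b$ be the neighbor that is cut off, and let $b'$ be the other one.

If $a$ is in position $k+1$, then neither $b$ nor $b'$ is on top, so this move is wasted. If $a$ is in position $k$, the move leaves $a,b',b$ in positions $1,2,k+1$. There is a next move, since $a\ne1$. Its depth is neither $1$ nor $k$, so it is wasted. In both cases, $a$ is one of the two pancakes brought together by a wasted move. The total number of moves is therefore at least
\[
2z+(n-z)+\frac{n-z-1}{2}\ge\frac{3n-1}{2}.\qedhere
\]
\end{proof}

\section{Rows and Batches}\label{Rows}

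We turn to the upper bounds. Fix an even number $q$ of colors and an integer $L>1$ with $L\equiv1\pmod q$.

\begin{definition}
A \emph{row} of a forest $F$ consists of links $y_1x_1,\dots,y_Lx_L$ lying in different pieces of $F$, called \emph{cuts}, together with links $y_1x_2,\dots,y_{L-1}x_L$, called \emph{joins}. To \emph{perform} the row is to replace its cuts by its joins.
\end{definition}

Performing a row gives a forest with one more piece. Its free ends are the old ones together with $x_1$ and $y_L$, which we call the \emph{terminal pair} of the row.

Let $s_i$ be the value of $v(y_i)-v(x_i)$ prescribed by the $i$th cut, and let $t_i$ be the value of $v(x_{i+1})-v(y_i)$ prescribed by the $i$th join. Define even residues $u_i$ by $u_1=0$ and $u_{i+1}=u_i+s_i+t_i+2$. The \emph{phase} of the $i$th cut, in a stack containing it, is $v(x_i)-u_i$. A flip adds $1$ to the phase of every cut inside the prefix.

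\begin{lem}\label{phase}
Suppose that we flip at the cuts of a row in order, and that each cut has phase $0$ when its turn comes. Then these $L$ flips perform the row.
\end{lem}

\begin{proof}
At its turn, $x_i$ has the even value $u_i$, so $y_i$ is above it. The flip brings $y_i$ to the top with value $u_i+s_i+1$. The next flip raises this value to $u_i+s_i+2=u_{i+1}-t_i$ and makes $y_i$ touch $x_{i+1}$.
\end{proof}

It is now enough to keep track of the order and the phases of the cuts. Consider words whose symbols have an \emph{index} in $\{1,\dots,L\}$ and a phase in $\ZZ_q$. To \emph{play} a symbol of phase $0$ is to delete it, reverse the part of the word before it, and add $1$ to the phases in that part. A \emph{run} is a sequence of consecutive symbols with the same index and phase. The point of the next lemma is that the number of runs does not depend on $r$.

\begin{lem}\label{word}
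For every $r$, there is a word of length $rL$, made of at most $qL$ runs of even phase, that can be erased by playing symbols with indices $1,2,\dots,L,1,2,\dots,L,\dots$ in this order.
\end{lem}

\begin{proof}
We first play on a line segment divided into intervals, each having an index and a phase. To play an interior point of an interval of phase $0$, split the interval there, reverse everything to the left of the point, and add $1$ to the phases of the reversed intervals.

Call a sequence of intervals a \emph{chain} if, from each interval to the next, the index increases by $1$ modulo $L$ and the phase decreases by $2$. Let $M=Lq/2$. Since $L$ and $q/2$ are coprime, any $M$ consecutive intervals of a chain with even phases show every combination of an index and an even phase.

Start with a chain of $2M=qL$ intervals with even phases. We claim that we can play forever, with the indices in cyclic order, so that after a play with index $i$ the segment has the form $\overline XY$. Here the bar denotes reversal, and:
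\begin{enumerate}[(1)]
\item $X$ is a chain of at most $M$ intervals, the last of which has index $i$ and phase $1$;
\item $Y$ is a chain with even phases.
\end{enumerate}
For the first play, use the interval of index $1$ and phase $0$ among the first $M$ intervals.

Suppose that (1) and (2) hold. The number of intervals never decreases, so $Y$ has at least $M$ of them. Among its first $M$ intervals, play in the one with index $i+1$ and phase $0$. This splits $Y$ as $Y'Y''$, where $Y'$ ends and $Y''$ begins with a part of that interval. If $+1$ denotes an increase of all phases, the new segment is
\[
\overline{(Y'+1)}\;(X+1)\,Y''.
\]
The chain $Y'+1$ satisfies (1) for the index $i+1$. The chain $X+1$ ends with index $i$ and phase $2$, while $Y''$ begins with index $i+1$ and phase $0$. So $(X+1)Y''$ satisfies (2), and the claim follows.

Stop after $rL$ plays, and mark the played points on the original segment. Read from left to right, with the indices and phases of their original intervals, they form the required word.
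\end{proof}

From now on, let $r=(q+1)L+1$.

\begin{definition}
Let $U$ be a stack containing $F$, and let $\GG$ be a set of rows whose cuts all lie in different pieces of $F$. We call $\GG$ a \emph{grid} in $U$ if the following hold:
\begin{enumerate}[(1)]
\item For each $i$, the $i$th cuts of the rows in $\GG$ have a common phase $\varphi_i$.
\item There are disjoint blocks $I_1,\dots,I_L$, each divided into $r$ smaller blocks that are unions of pieces, called \emph{parts}. For every choice of one part from each $I_i$, some row in $\GG$ has its $i$th cut in the chosen part of $I_i$ for all $i$.
\end{enumerate}
\end{definition}

\begin{lem}\label{batch}
If $\GG$ is a grid in $U$, then some $r$ of its rows can be performed by rearranging at most $r$ blocks, each a union of pieces, and then flipping once at each of their $rL$ cuts.
\end{lem}

\begin{proof}
Take the word of Lemma~\ref{word}. Let $\sigma_i(k)$ be the position, among the symbols of index $i$ in this word, of the $k$th one to be played. Number the parts of $I_i$ from the top if $\varphi_i$ is even, and from the bottom if $\varphi_i$ is odd. For $1\le k\le r$, choose a row whose $i$th cut lies in part $\sigma_i(k)$ of $I_i$ for all $i$. These rows are distinct, and their cuts correspond to the symbols of the word.

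Group the parts of $I_i$ into blocks, one for each run of index $i$. Together with the rest of the stack, this gives at most $qL+L+1=r$ blocks. Put the blocks of the runs on top, in the order of the word, and flip each one until its chosen cuts have the phase of its run. That phase is even, so a block from $I_i$ is reversed exactly when $\varphi_i$ is odd. The chosen cuts now have the same order and phases as the symbols. Flipping at a cut acts on them as playing its symbol does, so Lemma~\ref{phase} applies to each row in turn.
\end{proof}

We call this operation a \emph{batch}. By Lemma~\ref{blocks}, it costs at most $L+q+1$ flips per row.

\section{Schedules}\label{Schedules}

In this section we show that grids can be found for as long as many rows remain to be performed.

\begin{definition}
A \emph{schedule} of length $K$ is a sequence of forests $F_0,\dots,F_K$, where $F_j$ is obtained from $F_{j-1}$ by performing a set $\RR_j$ of rows whose cuts all lie in different pieces of $F_{j-1}$.
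\end{definition}

\begin{prop}\label{schedule}
Let $n$ be sufficiently large in terms of $q$, $L$ and $K$. Let $F_0,\dots,F_K$ be a schedule with $N\le n$ cuts in all. If $V$ contains $F_0$ and $W$ contains $F_K$, then
\[
d(V,W)\le N+20(q+1)\bigl(p(F_0)+n/L\bigr).
\]\end{prop}

The grids will come from the following theorem of Erd\H{o}s.

\begin{thm}[\cite{Er}]\label{erdos}
For all positive integers $L,R$ and every $\theta>0$, there is an integer $t$ such that every subset of $\{1,\dots,t\}^L$ with more than $\theta t^L$ elements contains a product $A_1\times\dots\times A_L$ with $|A_i|=R$ for all $i$.
\end{thm}

We will see that very few orders of the pieces have no grid. To avoid those orders, we keep the stack close to a random arrangement that is fixed at the start.

A \emph{state} $S$ consists of an integer $j$ and a subset of $\RR_j$. Performing $\RR_1,\dots,\RR_{j-1}$ and this subset gives a forest $F_S$. The other rows of $\RR_j$ are called \emph{pending}; their cuts still lie in different pieces. There are at most $K2^n$ states.

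Let $\mu$ be a perfect matching on the free ends of $F_K$. These are the free ends of $F_S$ together with the terminal pairs of all the rows not yet performed. Adding these terminal pairs to $\mu$ as edges gives disjoint paths and cycles, and we let $\mu_S$ pair the two endpoints of each path. Then $\mu_S$ is a perfect matching on the free ends of $F_S$. When one more row is performed, at most one pair of $\mu_S$ is lost. Gluing the pieces of $F_S$ along $\mu_S$ produces a number of cycles, which we denote by $c_S$.

In a stack containing $F_S$, a \emph{junction} is a pair of free ends that touch. The \emph{defect} of the stack is the number of junctions that are not pairs of $\mu_S$. Let
\[
\Delta=\frac{2n}{\log n},\qquad \delta=\frac1{KL^2}.
\]

\begin{lem}\label{matching}
For sufficiently large $n$, the matching $\mu$ can be chosen so that the following hold for every state $S$:
\begin{enumerate}[(1)]
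\item We have $c_S\le\Delta$.
\item If at least $\delta n$ rows are pending, then every stack containing $F_S$ with defect at most $2\Delta$ has a grid of pending rows.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\mu$ uniformly at random. Fix $S$, and let $w=p(F_S)$. By symmetry, $\mu_S$ is uniform among the $(2w-1)!!\ge w!$ matchings on the free ends of $F_S$.

Reveal $\mu_S$ one pair at a time. When $2i$ ends remain, the next pair closes a cycle with probability $1/(2i-1)$, regardless of the past. Hence
\[
\mathbb{E}\,n^{c_S/2}\le\prod_{i=1}^w\Bigl(1+\frac{\sqrt n}{2i-1}\Bigr)\le e^{\sqrt n(1+\log n)}.
\]
By Markov's inequality, $c_S>\Delta$ has probability at most $e^{-n+o(n)}$. Summing over the states, (1) fails with probability $o(1)$.

For (2), choose $\theta>0$ with $(\theta(2e)^L)^{\delta/q^L}\le e^{-8}$, and take $t$ from Theorem~\ref{erdos} with $R=rL$. Fix a set $\GG$ of $g=\lceil\delta n/q^L\rceil$ pending rows. Since $w\ge gL\ge t$ for large $n$, we can divide the positions $1,\dots,w$ into $t$ intervals of size at most $2w/t$, called \emph{cells}. An order of the pieces assigns to each row the $L$-tuple of cells containing its cuts. Call the order \emph{bad} for $\GG$ if the rows of $\GG$ receive at most $\theta t^L$ different tuples.

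A fixed set of at most $\theta t^L$ tuples of cells covers at most $\theta(2w)^L$ tuples of positions. In a uniformly random order, the $gL$ relevant pieces take any prescribed distinct positions with probability $(w-gL)!/w!\le(e/w)^{gL}$. The proportion of bad orders is therefore at most
\[
2^{t^L}\bigl(\theta(2e)^L\bigr)^g\le2^{t^L}e^{-8n}.
\]

Given an order, we count the matchings $\mu_S$ for which some stack in that order has defect at most $2\Delta$. There are $2^w$ ways to orient the pieces and at most $2^w$ ways to select the defective junctions. At most $4\Delta+2$ ends then remain, and they can be matched in at most $n^{2\Delta+1}=ne^{4n}$ ways. Thus the probability that, for some $S$ and $\GG$, a stack of defect at most $2\Delta$ has a bad order is at most
\[
K2^n\cdot2^n\cdot2^{t^L}e^{-8n}\cdot4^n\,ne^{4n}=o(1).
\]
Choose $\mu$ so that (1) holds and this event does not occur.

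In a stack as in (2), some $g$ pending rows have the same $L$-tuple of phases. The order is not bad for these rows, so Theorem~\ref{erdos} gives sets $A_1,\dots,A_L$ of $rL$ cells such that every tuple in their product is received by one of the rows. Read the cells from the top until $r$ members of some $A_i$ have been seen. Let $I_i$ be the block read, divided into $r$ parts with one of these cells in each. Continue below it with the remaining indices. Each step uses at most $r$ cells of every other $A_j$, so the process produces all of $I_1,\dots,I_L$. This is a grid.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{schedule}]
Fix $\mu$ as in Lemma~\ref{matching}, and process $\RR_1,\dots,\RR_K$ in order. At each step, apply the first of the following operations that is available.

\begin{enumerate}[(1)]
\item Suppose that the defect is $D>2\Delta$. Divide the stack at the defective junctions. The outer ends of the $D+1$ blocks are matched among themselves by $\mu_S$, forming $c_S$ cycles of blocks. Rearrange the blocks to follow these cycles, one cycle after another. The new defect is at most $c_S-1\le\Delta-1$. The cost $(q+1)(D+1)$ is at most $2(q+1)$ times the decrease in the defect.

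\item Suppose that at least $\delta n$ rows are pending. By Lemma~\ref{matching}, we can perform a batch. Its rearrangement creates fewer than $r$ junctions. Each of its rows creates one more junction and removes at most one pair of $\mu_S$. So the defect grows by at most $3$ per row.

\item Perform one pending row by brute force: separate its $L$ pieces from their neighbors, divide them at the cuts, and rearrange the resulting blocks so that the joins are present. There are at most $3L+1\le4L$ blocks, so this costs at most $4(q+1)L$ flips and increases the defect by at most $4L$.
\end{enumerate}

There are at most $n/L$ rows, so the operations of type (2) cost at most $N+(q+1)n/L$. There are at most $K\delta n=n/L^2$ operations of type (3), costing at most $4(q+1)n/L$. The initial defect is at most $p(F_0)$, and its increases total at most $7n/L$. Hence the operations of type (1) cost at most $2(q+1)(p(F_0)+7n/L)$.

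At the end, the stack contains $F_K$, and $p(F_K)\le p(F_0)+n/L$. We reach $W$ by Lemma~\ref{blocks}. Adding the four costs gives the stated bound.
\end{proof}

\section{Graded Forests}\label{Graded}

We now introduce a class of forests for which schedules are easy to find.

\begin{definition}
A \emph{grading} of height $K$ assigns to each end a height in $\{0,\dots,K\}$, so that the two ends of each pancake have consecutive heights. We call these its \emph{low} and \emph{high} ends. A link is \emph{compatible} with the grading if it joins a high end and a low end of the same height.
\end{definition}

Heights are strictly monotone along any path of compatible links. Thus compatible links with no end in common always form a forest, and links of equal height lie in different pieces.

For forests $F$ and $F'$, regard the links of the symmetric difference $F\triangle F'$ as the edges of a multigraph whose vertices are the ends. Its components are paths and cycles that alternate between $F$ and $F'$. Let $c(F,F')$ be the number of cycles.

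\begin{prop}\label{rewire}
For every $\varepsilon>0$, there is a constant $C=C(q,\varepsilon)$ with the following property. Let $F$ and $F'$ be forests compatible with a common grading of height $K$, and let $n$ be sufficiently large in terms of $q$, $\varepsilon$ and $K$. If $V$ contains $F$ and $W$ contains $F'$, then
\[
d(V,W)\le|F\setminus F'|+C\bigl(p(F)+p(F')+c(F,F')\bigr)+\varepsilon n.
\]
\end{prop}

It is important that $C$ does not depend on $K$.

\begin{proof}
Choose $L>1$ with $L\equiv1\pmod q$ and $20(q+1)/L\le\varepsilon$. An endpoint of a path in $F\triangle F'$ is free in $F$ or in $F'$, so there are at most $p(F)+p(F')$ paths. Walk along each path and cycle, and group its links from $F$ into consecutive sets of $L$. Each set, with the $L-1$ links of $F'$ between its members as joins, will be a row. Fewer than $L$ links of $F$ are left over in each component. Deleting these from $F$ gives a forest $F_0$ with
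\[
p(F_0)\le p(F)+L\bigl(p(F)+p(F')+c(F,F')\bigr).
\]

All the links of a component have the same height. Let $\RR_j$ be the set of rows of height $j$. Performing $\RR_1,\dots,\RR_K$ in order keeps the forest compatible with the grading, so the cuts of $\RR_j$ lie in different pieces when their turn comes. We obtain a schedule with $F_K\subseteq F'$, and Proposition~\ref{schedule} applies.
\end{proof}

The links of two arbitrary stacks need not be compatible with a common grading. We will therefore pass through forests that are compatible with several gradings at once.

Given up to three gradings, the \emph{type} of an end records, for each grading, its height and whether it is high or low. Two types are \emph{opposite} if they have the same heights, but high and low are exchanged in every grading. A \emph{random linking} of a set $X$ of ends is defined as follows. For each pair of opposite types, choose a uniformly random injection from the smaller of the two classes of $X$ into the larger, and link each end to its image with difference $1$. The resulting links are compatible with all the gradings.

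\begin{lem}\label{cycles}
Let $J$ be a random linking of $X$ for gradings of height at most $2K$. Let $H$ be a multigraph on the ends in which all degrees are at most $2$, and the ends in $X$ have degree at most $1$. Then the expected number of cycles of $H\cup J$ that use a link of $J$ is $O_K(\log n)$.
\end{lem}

\begin{proof}
Reveal each injection one value at a time. When $i$ images are still available, at most one of them closes a cycle. So each pair of opposite types contributes at most $\sum_{i\le2n}1/i$ to the expectation.
\end{proof}

For a random linking to cover most of $X$, opposite types must be about equally frequent. We achieve this by choosing the gradings at random. Given a stack $V$, divide it into blocks of $\lceil\sqrt n\rceil$ pancakes, the last possibly shorter, and choose for each block an independent uniform shift $s\in\ZZ_K$. For the pancake in position $i$, let $\ell\in\{0,\dots,K-1\}$ be the residue of $i+s$. Give its upper end height $\ell$ and its lower end height $\ell+1$. We denote this grading by $h_V$, and the set of links of $V$ compatible with it by $F_V$. Then
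\begin{equation}\label{pieces}
p(F_V)\le n/K+O(\sqrt n).
\end{equation}

In both proofs below, the gradings depend on independent choices that each affect $O(\sqrt n)$ ends, and each end is affected by at most three choices. By the Efron--Stein inequality~\cite{ES}, the number of ends of a given type in a fixed set $X$ has variance $O(n^{3/2})$. Its expected distance from its mean is thus $O(n^{3/4})$.

\begin{proof}[Proof of Theorem~\ref{even}]
The lower bound is Proposition~\ref{lowereven}. For the upper bound, let $q=m$ and let $V,W$ be any two stacks. Choose $h_V$ and $h_W$ independently, and then let $J$ be a random linking of all the ends.

Whether an end is high or low does not depend on the shifts, and the two ends of a pancake differ in this respect in both gradings. The two heights of an end are independent, and each is uniform on $\{0,\dots,K-1\}$ or on $\{1,\dots,K\}$. So opposite types have the same expected frequency, unless they involve a height $0$ or $K$. The expected number of ends with such a height is at most $4n/K$. It follows that
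\[
\mathbb{E}\,p(J)=O(n/K)+O_K(n^{3/4}).
\]
By Lemma~\ref{cycles}, the expectations of $c(F_V,J)$ and $c(J,F_W)$ are $O_K(\log n)$.

Fix an outcome for which the sum of these three quantities is at most its expectation, and let $U$ be a stack containing $J$. Applying Proposition~\ref{rewire} to $F_V,J$ and to $J,F_W$, and using~\eqref{pieces}, we get
\[
d(V,W)\le d(V,U)+d(U,W)\le 2n+2\varepsilon n+O(Cn/K)+o(n),
\]
uniformly in $V$ and $W$. Now take $\varepsilon$ small, and then $K$ large.
\end{proof}

When $m$ is odd, we are free to decide which way each pancake faces. We use this freedom to replace many links of $V$ directly by links of $W$.

\begin{proof}[Proof of Theorem~\ref{odd}]
The lower bound is Proposition~\ref{lowerodd}. For the upper bound, let $V,W$ be stacks with $m$ colors. Let $A$ pair the pancakes in positions $(1,2),(3,4),\dots$ of $V$. Let $B_0$ pair those in positions $(1,2),(3,4),\dots$ of $W$, and let $B_1$ pair those in positions $(2,3),(4,5),\dots$ of $W$.

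Consider the multigraphs $A\cup B_0$ and $A\cup B_1$ on the pancakes. Form a bipartite graph whose vertices are their components. For each pair of $A$, and for the unpaired pancake if there is one, draw an edge between the two components that contain it. This graph is connected because $B_0\cup B_1$ is a path, so it has at most $\lceil n/2\rceil+1$ vertices. We can therefore choose $B\in\{B_0,B_1\}$ so that $A\cup B$ has at most $n/4+1$ cycles.

Let $q=2m$. Reduction of colors modulo $m$ commutes with flips, so it is enough to connect some lift of $V$ to some lift of $W$. Lift $W$ arbitrarily. The \emph{inner} end of a pancake is the one that faces its $B$-partner in $W$, or faces out of the stack if it has no partner. The other end is \emph{outer}. The two lifts of a color have opposite parity, so we can lift $V$ so that inner ends face down in odd positions and up in even positions. Now $A$ and $B$ can be regarded as the links between inner ends in $V$ and $W$, respectively. All other links of these stacks join outer ends.

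Besides $h_V$ and $h_W$, we use a third independent grading $h_*$. Divide the components of $A\cup B$ having more than $\sqrt n$ pancakes into a total of $O(\sqrt n)$ paths with at most $\sqrt n$ pancakes each. Call these paths and the undivided components \emph{segments}. Every segment is a path or an even cycle. For each one, independently choose a uniform $\ell\in\{0,\dots,K-1\}$ and one of the two sides of its bipartition at random. Give all its inner ends height $2\ell+1$. Give its outer ends height $2\ell$ on the chosen side and $2\ell+2$ on the other. The links of $A\cup B$ inside segments are compatible with $h_*$.

Before making these random choices, select one link of $A$ from each segment that is a cycle, and let $A_0$ be the set of selected links. Then $|A_0|\le n/4+1$. Let $J$ be a random linking of the outer ends for $h_V,h_W,h_*$. Let $J'$ be an independent random linking of the ends of $A_0$ for $h_V,h_*$.

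We check that both linkings leave few ends unused. The outer ends are alternately high and low along $V$ for $h_V$, and along $W$ for $h_W$. Hence the number that are high in both gradings differs by at most $1$ from the number that are low in both, and the same holds for the two mixed combinations. Among the ends of $A_0$, exactly half are high for $h_V$. For $h_*$, every end is high or low with equal probability, and in either case its height is uniform on $K$ values. So opposite types again have expected frequencies differing by at most $1$, apart from the types involving an extreme height, which account for $O(n/K)$ ends in expectation. Thus $J$ and $J'$ leave $O(n/K)+O_K(n^{3/4})$ ends unused in expectation.

Define two forests:
\begin{align*}
G&=J\cup J'\cup\{\text{links of $A\setminus A_0$ compatible with $h_V$ and $h_*$}\},\\
G'&=J\cup\{\text{links of $B$ compatible with $h_W$ and $h_*$}\}.
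\end{align*}
Each has $O(n/K)+o(n)$ pieces in expectation. The pairs $(F_V,G)$, $(G,G')$ and $(G',F_W)$ are compatible with $h_V$, $h_*$ and $h_W$, respectively, and
\[
|F_V\setminus G|\le n/2+|A_0|+O(\sqrt n),\qquad |G\setminus G'|\le n/2,\qquad|G'\setminus F_W|\le n/2.
\]

Every cycle of $F_V\triangle G$ or $G'\triangle F_W$ uses a link of $J$ or $J'$. A cycle of $G\triangle G'$ that uses no link of $J'$ is a cycle of $A\cup B$ avoiding $A_0$. It therefore has more than $\sqrt n$ pancakes, and there are at most $\sqrt n$ such cycles. Applying Lemma~\ref{cycles} to each of $J$ and $J'$ with the other held fixed, we find that the three symmetric differences have $o(n)$ cycles in expectation.

Fix an outcome for which the total number of pieces and cycles is at most its expectation. Three applications of Proposition~\ref{rewire} give
\[
d(V,W)\le 7n/4+3\varepsilon n+O(Cn/K)+o(n),
\]
and we conclude as before.
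\end{proof}

\section{Future Work}\label{Future}

Because we use Theorem~\ref{erdos}, the error terms in our upper bounds are only slightly smaller than linear. We do not know whether $\vec D_m(n)=2n+O(1)$ for even $m\ge4$.

For odd $m\ge5$, the whole difference between the coefficients $3/2$ and $7/4$ comes from the cycles of $A\cup B$. Whenever there are $o(n)$ of them, the proof of Theorem~\ref{odd} gives $d(V,W)\le3n/2+o(n)$. This suggests the following statement, which we have not been able to prove.

\begin{conj}
For every odd $m\ge5$, both $D_m(n)$ and $\vec D_m(n)$ equal $3n/2+o(n)$.
\end{conj}

\end{document}
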